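# Community Detection below the Kesten–Stigum Bound on Sparse Block Models with Geometric Kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the geometric kernel block model with $n$ nodes, $K$ communities and bounded average degree, in any dimension. Let $N$ be the node density when the interaction range is scaled to one. For $N$ at least a large multiple of $\log n$ and $N=o(n)$, we determine the weak recovery threshold and the optimal accuracy for every $K$. The threshold is the condensation threshold of the cavity method, which can lie far below the Kesten–Stigum bound. We attain it, with no revealed labels, in time $e^{O(N)}+O(n)$. This is polynomial at logarithmic range. At longer ranges the time is polynomial as soon as one region, holding a vanishing fraction of the nodes, is denser by a constant factor. In dimension one the logarithmic condition is necessary up to its constant. The algorithm moves a belief propagation front through space and recalibrates it from the data, so that errors do not accumulate even over exponentially many steps.

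## 1 Introduction

The stochastic block model (SBM) is the standard setting for asking how much of a hidden partition can be learned from a network, and at what cost. When the average degree $t$ is bounded, only a fraction of the nodes can be classified correctly. With two symmetric communities, one can beat chance exactly when $t$ exceeds the Kesten–Stigum bound $1/\theta^2$, where $\theta$ measures the strength of the communities [20, 22].

With more communities, efficient algorithms are known above this bound [4], while exhaustive search succeeds well below it [4, 6]. Decelle, Krzakala, Moore and Zdeborová [10] predicted that the statistical limit is the condensation threshold, and that the region between the two thresholds is computationally hard. The first prediction was proved for disassortative models in [9]. The second is supported by low-degree lower bounds [23].

Spatial block models were introduced by Abbe, Baccelli and Sankararaman [1]. At logarithmic degree their exact recovery problem is well understood. Gaudio, Niu and Wei [14] found the threshold for a hard connection range. Avrachenkov, Vinay Kumar and Leskelä [5] introduced the geometric kernel block model (GKBM), where the connection probability is a community factor times a function of distance. They found its threshold for two communities on a circle. Gaudio and Jin [13] and Hoeneveld, Otto and Sala [15] treated higher dimensions and more communities. These algorithms label a small region and then propagate the labels through space.

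Less is known at bounded degree. It is shown in [1] that weak recovery fails at low density and, in dimension at least two, succeeds at high density. The two bounds match only in special cases. Related results for lattices appear in [2]. El Alaoui and Montanari [11] showed that local algorithms are nearly optimal on amenable graphs when some labels are revealed. To our knowledge, no sharp threshold was known for a general kernel and more than two communities.

A hint comes from coding theory. In a spatially coupled system, belief propagation started from a region of known symbols reaches the optimal threshold [18]. This has been proved by potential functions for binary codes [19] and for dense rank-one estimation [7]. Kasai [17] treats bounded seed regions for multidimensional codes on the erasure channel, and [8] gives the physical picture of nucleation. Section 5 adapts these ideas, together with the area argument of [21], to the GKBM.

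They do not by themselves solve community detection, for three reasons. First, no labels are given. Second, the tree approximation behind density evolution holds for only $O(\log N)$ iterations, whereas the front may have to travel $e^{\Omega(N)}$ interaction ranges. Third, an entropy formula cannot see whether distant regions agree on the names of the communities. Section 6 overcomes these obstacles.

Our main contributions are:

- The weak recovery threshold and the optimal accuracy in the sparse GKBM without revealed labels, for any number of communities and any dimension.
- An algorithm that attains them, in polynomial time at the logarithmic range of [5].
- A proof that one dense region makes the algorithm polynomial at every longer range, including far below the Kesten–Stigum bound.

Sections 2 and 3 describe the model and the problem, and Section 4 states the results. Section 5 proves impossibility, Section 6 analyses the algorithm, and Section 7 concludes.

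## 2 Model description

Fix $K\ge2$, $d\ge1$, $t>0$ and $\theta\in[-\frac1{K-1},1]\setminus\{0\}$. Let
$$
P_{ab}=\begin{cases}p=1+(K-1)\theta,&a=b,\\ q=1-\theta,&a\ne b.\end{cases}
$$
The kernel $\phi:\mathbb R^d\to[0,\infty)$ is bounded, even and almost everywhere continuous. It vanishes outside the unit ball, has integral one, and is bounded away from zero near the origin.

The nodes form a Poisson process $V$ of intensity $N$ on the torus $(\mathbb R/L\mathbb Z)^d$, so their expected number is $n=NL^d$. The labels $\sigma_v\in[K]$ are independent and uniform. Given $V$ and $\sigma$, each pair $\{u,v\}$ is an edge of $G$ independently with probability
$$
\frac tN\,P_{\sigma_u\sigma_v}\,\phi(u-v).
$$
The average degree is $t$. All limits are taken as $N,L\to\infty$ with the other parameters fixed. After rescaling space, the model of [5] has $d=1$, $K=2$ and $N\asymp\log n$, with degree of order $\log n$.

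**Notation.** $\Delta$ is the probability simplex on $[K]$, with centre $\pi$ and vertices $\mathbf 1_a$. We write $H$ for Shannon entropy, $f(x)=x\log x$, $B(z,r)$ for an open ball, and $B_r=B(0,r)$.

## 3 Problem statement

An estimator $\tau$ observes $V$ and $G$ and knows the parameters. Its accuracy is
$$
\operatorname{acc}(\tau)=\max_\Pi\frac1n\,|\{v\in V:\Pi(\tau_v)=\sigma_v\}|,
$$
where $\Pi$ ranges over permutations of $[K]$. *Weak recovery* means that the accuracy exceeds $1/K$ by a fixed amount with high probability. We ask for the largest possible accuracy and for the time needed to reach it.

## 4 Main results

Let $\mathcal C$ be the set of probability measures on $\Delta$ with mean $\pi$. A pair $(\sigma,m)$ is *calibrated with law* $\mu\in\mathcal C$ if $\mathbb P(\sigma=a,\,m\in dm)=m_a\,\mu(dm)$. Perfect knowledge corresponds to $\mu_\top=K^{-1}\sum_a\delta_{\mathbf 1_a}$.

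Belief propagation (BP) combines incoming messages $m_1,\dots,m_i\in\Delta$ into
$$
F(m_1,\dots,m_i)=\frac{w}{|w|},\qquad w_a=\frac1K\prod_{l\le i}(Pm_l)_a,\qquad |w|=\sum_aw_a,
$$
with $F=\pi$ if $w=0$. Let $\nu=s\mu$ with $s\ge0$ and $\mu\in\mathcal C$. Suppose that a node of label $a$ receives a Poisson process of messages with intensity $(Pm)_a\,\nu(dm)$. Then $F$ is the posterior of its label, and the law $\mathcal T\nu\in\mathcal C$ of $F$ satisfies
$$
\int g\,d\mathcal T\nu=e^{-s}\sum_{i\ge0}\frac1{i!}\int |w|\,g\big(w/|w|\big)\,d\nu^{\otimes i}.\tag{4.1}
$$
Define
$$
U(\nu)=\int H\,d\mathcal T\nu,\qquad J(\mu,\mu')=\iint f(\langle m,Pm'\rangle)\,\mu(dm)\,\mu'(dm'),
$$
and $J_0=J(\mu_\top,\mu_\top)=(f(p)+(K-1)f(q))/K$. The *Bethe entropy* is
$$
\mathcal B_t(\mu)=U(t\mu)-\tfrac t2\,J(\mu_\top-\mu,\mu_\top-\mu).
$$
Call $\mu$ *symmetric* if it is invariant under permutations of the labels. Let $\mathcal B^*(t)$ be the maximum of $\mathcal B_t$ over the symmetric solutions of $\mu=\mathcal T(t\mu)$. The trivial solution $\delta_\pi$ has value $\log K-tJ_0/2$, and the *condensation threshold* is
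$$
t_c=\inf\{t:\mathcal B^*(t)>\log K-tJ_0/2\}.
$$

**Proposition 4.1.** *For $t$ outside a countable set $\mathcal N\subset[t_c,\infty)$, the maximiser $\mu_t$ is unique. The number $\alpha(t)=\int\max_am_a\,\mu_t(dm)$ equals $1/K$ for $t<t_c$ and exceeds $1/K$ for $t>t_c$. Moreover, $t_c\le2\log K/J_0$.*

**Theorem 4.2.** *(a) If $t\notin\mathcal N$, then every estimator satisfies $\limsup\mathbb E\operatorname{acc}(\tau)\le\alpha(t)$. In particular, weak recovery is impossible for $t<t_c$.*

*(b) If $d=1$ and $N\le(1-\varepsilon)\log L$ for some $\varepsilon>0$, then weak recovery is impossible for every $t$.*

**Theorem 4.3.** *Let $t>t_c$, $t\notin\mathcal N$ and $\varepsilon>0$. There is a constant $C$ such that, if $N\ge C\log L$, then with high probability Algorithm 1 has accuracy at least $\alpha(t)-\varepsilon$ and runs in time $e^{CN}+Cn$.*

For $N=\lambda\log n$ with $\lambda\ge C$, this is polynomial time. The exponential term comes from one exhaustive search in one box, and a denser box removes it.

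**Theorem 4.4.** *Let $t>t_c$, $t\notin\mathcal N$ and $\varepsilon>0$. There are constants $w,\rho,C$ with the following property. Suppose that $N\ge C\log L$ and that the node intensity is $(1+\rho)N$ on one known cube of side $w$, the rest of the model being unchanged. Then an algorithm running in time polynomial in $n$ has accuracy at least $\alpha(t)-\varepsilon$ with high probability. The bound of Theorem 4.2(a) also holds in this model.*

Deleting edges at random lowers $t$. Hence both algorithms achieve weak recovery for every $t>t_c$, including $t\in\mathcal N$.

**Algorithm 1** (specified fully in Section 6).

1. Arrange boxes $Q_0,Q_1,\dots$ of constant side along a path. Reserve the very short edges as test edges.
2. *Initialization.* Try every labelling of $Q_0$. Run steps 3 and 4 on a bounded number of boxes, discarding rejected labellings. When the list first stops shrinking quickly, continue with a random survivor.
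3. *Propagation.* Run a constant number of BP rounds on $Q_{j-1}\cup Q_j$, starting from the messages stored in $Q_{j-1}$. Round the messages in $Q_j$ to a finite alphabet.
4. *Calibration.* Use the test edges in $Q_j$ to estimate the law of these messages given the true label. Reject if it is far from the predicted law.
5. Give each node the label with the largest rounded belief.

**Remark 4.5.** For planted colouring, $\theta=-1/(K-1)$, the Kesten–Stigum bound is $(K-1)^2$, while $t_c\le2\log K/\log\frac K{K-1}\le2K\log K$. The first bound on $t_c$ is already below $(K-1)^2$ at $K=5$. For fixed $\theta\in(0,1)$ and $K\to\infty$ we get $t_c\le(2+o(1))/\theta$, compared with $1/\theta^2$. For the ordinary SBM, these upper bounds were obtained in [6] by exponential-time search.

## 5 Proof of impossibility

We identify the posterior by showing that BP, helped by a negligible set of revealed labels, extracts all available information. The droplets constructed along the way are reused in Section 6.

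### 5.1 Density evolution

Write $\mu'\preceq\mu$ if $\int g\,d\mu'\le\int g\,d\mu$ for every continuous convex $g$. This order is closed on the weakly compact set $\mathcal C$, so monotone sequences converge. By Strassen's theorem [24], $\mu'\preceq\mu$ exactly when there is a coupling with $\mathbb E[m\mid m']=m'$.

Permutations act irreducibly on the vectors with zero sum. The support of a symmetric $\mu\neq\delta_\pi$ therefore spans $\Delta$ affinely.

A *profile* is a measurable $\mathcal C$-valued function. Profiles are compared pointwise.

**Lemma 5.1.**

*(a) $\mathcal T\nu$ is jointly continuous in $\theta$ and $\nu$. The measure $\mathcal T(\int\kappa(y)\mathbf u(y)\,dy)$ is increasing in the weight $\kappa\ge0$ and in the profile $\mathbf u$.*

*(b) $J$ is increasing in each argument. If $\mu'\preceq\mu$ and $\nu'\preceq\nu$ in $\mathcal C$, then $J(\mu-\mu',\nu-\nu')\ge0$.*

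*(c) If $\mu'\preceq\mu$ are symmetric and $J(\mu',\mu')\ge J(\mu,\mu)$, then $\mu'=\mu$.*

*(d) If $\varrho$ is a linear combination of elements of $\mathcal C$, the derivative of $U$ at $\nu$ in direction $\varrho$ is $J(\mathcal T\nu-\mu_\top,\varrho)$.*

*Proof.* (a) The series (4.1) has continuous integrands and converges uniformly for bounded $s$. For convex $g$, the function $|w|g(w/|w|)$ is convex in $w$, and hence in each $m_l$. This gives monotonicity in $\mathbf u$. Increasing $\kappa$ adds a conditionally independent Poisson observation, which can only increase the law of the posterior.

(b) The first claim is the convexity of $f$. For the second, suppose that $P$ has positive entries. The second derivative of $m\mapsto f(\langle m,Pm'\rangle)$ in direction $x$ is $\langle x,Pm'\rangle^2/\langle m,Pm'\rangle$, which is convex in $m'$. Hence $m\mapsto\int f(\langle m,Pm'\rangle)(\nu-\nu')(dm')$ is convex, and we integrate it against $\mu-\mu'$. The remaining values of $\theta$ follow by continuity.

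(c) By (b), $J(\mu',\mu)=J(\mu,\mu)$. Take Strassen's coupling $(m',m)$ and an independent $m''\sim\mu$. Strict convexity of $f$ gives
$$
0=\langle m-m',Pm''\rangle=\theta K\langle m-m',m''-\pi\rangle
$$
almost surely. If $\mu\ne\delta_\pi$, this forces $m=m'$. If $\mu=\delta_\pi$, then $\mu'=\delta_\pi$.

(d) Differentiating (4.1) term by term gives the integral, against $\mathcal T\nu(dm)\,\varrho(dm')$, of
$$
f(\langle m,Pm'\rangle)-\sum_am_af((Pm')_a)-\sum_a(Pm')_af(m_a)-H(m).
$$
The last two terms cancel because $\int(Pm')_a\,\varrho(dm')=\varrho(\Delta)$. The first two give the claim, since $\mathcal T\nu$ has mean $\pi$. ∎

We add an auxiliary parameter $h\in[0,1]$, the probability that a label is revealed, and put $\mathcal T_h=(1-h)\mathcal T+h\mu_\top$. Let $X$ be a finite measure space with a bounded symmetric kernel $\kappa\ge0$. For a profile $\mathbf u$ on $X$, set $\kappa\mathbf u(x)=\int\kappa(x,y)\mathbf u(y)\,dy$ and $T\mathbf u=\mathcal T_h(\kappa\mathbf u)$. Define
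$$
\mathcal B_X(\mathbf u)=(1-h)\int U(\kappa\mathbf u(x))\,dx-\frac12\iint\kappa(x,y)\,J(\mu_\top-\mathbf u(x),\mu_\top-\mathbf u(y))\,dx\,dy.
$$
When $X$ is a single point and $\kappa=t$, we write $\mathcal B_{t,h}$. Let $\mathcal B^*(t,h)$ be its maximum over the compact set of symmetric fixed points. This set is nonempty, as one sees by iterating from $\mu_\top$.

**Lemma 5.2.** *If $T\mathbf u\succeq\mathbf u$ or $T\mathbf u\preceq\mathbf u$, then $T^j\mathbf u$ converges monotonically to a fixed point $\mathbf u^\infty$, and $\mathcal B_X(\mathbf u^\infty)\ge\mathcal B_X(\mathbf u)$.*

*Proof.* Convergence follows from Lemma 5.1(a). For $z\in[0,1]$ put $\mathbf u_z=(1-z)\mathbf u+zT\mathbf u$. By Lemma 5.1(d),
$$
\frac d{dz}\mathcal B_X(\mathbf u_z)=\iint\kappa(x,y)\,J\big(T\mathbf u_z(x)-\mathbf u_z(x),\,T\mathbf u(y)-\mathbf u(y)\big)\,dx\,dy.
$$
Either $\mathbf u\preceq\mathbf u_z\preceq T\mathbf u\preceq T\mathbf u_z$, or all these inequalities are reversed. In both cases the integrand is nonnegative by Lemma 5.1(b). Iterate and pass to the limit. ∎

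For $\delta\in[0,1)$, let $R_\delta\mu$ be the law of $(1-\delta)m+\delta\pi$ when $m\sim\mu$. The map $R_\delta$ preserves the order, and $R_\delta\mu\preceq\mu$. Since $Pm=1+\theta K(m-\pi)$ coordinatewise,
$$
\mathcal T^{\theta}(R_\delta\nu)=\mathcal T^{(1-\delta)\theta}(\nu),\tag{5.1}
$$
where the superscript shows the parameter.

**Lemma 5.3.** *The function $\mathcal B^*(t,h)$ is Lipschitz in each variable. Wherever a partial derivative exists, every maximiser $\mu$ satisfies the corresponding identity*
$$
\partial_t\mathcal B^*=-\tfrac12\big(J_0-J(\mu,\mu)\big),\qquad \partial_h\mathcal B^*=-U(t\mu).\tag{5.2}
$$
*Suppose that the maximiser $\mu_t$ at $(t,0)$ is unique. Then the maximisers at $(t,h)$ tend to $\mu_t$ as $h\downarrow0$. So do the maximisers at $(s,0)$ with parameter $(1-\delta)\theta$, as $s\uparrow t$ and $\delta\downarrow0$.*

*Proof.* Let $\mu$ be a symmetric fixed point at $(t,h)$. After changing one of $t,h$, its image is comparable with it. Lemma 5.2 then gives
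$$
\mathcal B^*(t',h')\ge\mathcal B_{t',h'}(\mu)\qquad\text{if }t'=t\text{ or }h'=h.\tag{5.3}
$$
The right side has bounded derivatives in $t'$ and $h'$, which proves the Lipschitz property. For a maximiser, (5.3) is an equality at $(t,h)$. The derivatives therefore agree, and Lemma 5.1(d) gives (5.2).

By (5.1), the same inequality holds when $t$ and $|\theta|$ are both decreased. In either limit of the statement, every limit point of maximisers is thus a fixed point with value at least $\mathcal B_t(\mu_t)$. It must equal $\mu_t$. ∎

### 5.2 Droplets

Let $\psi\ge0$ be a bounded even kernel supported in the unit ball, with $\int\psi=s$. On $X=B_r$ with kernel $\psi(x-y)$, iterate $T$ from the constant profile $\mu_\top$. Call the limit $\mathbf u_r$ the *droplet*, and put $\gamma_r=\mathbf u_r(0)$.

**Lemma 5.4.** *As $r\to\infty$, $\gamma_r$ increases to a symmetric fixed point $\mu^\psi$ at $(s,h)$, and $\mathbf u_r\preceq\mu^\psi$. For every maximiser $\mu$ at $(s,h)$, there is a maximiser $\mu'$ with $\mu'\preceq\mu$ and $\mu'\preceq\mu^\psi$.*

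*Proof.* Start the iteration from any constant symmetric $\mu$ with $\mathcal T_h(s\mu)\preceq\mu$, and call the decreasing limit $\mathbf u'_r$. The iterates increase with the domain, and the kernel is translation invariant. Hence $\mathbf u_r'(0)$ increases to some $\mu'\preceq\mu$, and
$$
\mathbf u'_{r-|x|}(0)\preceq\mathbf u'_r(x)\preceq\mathbf u'_{2r}(0)\preceq\mu'.
$$
So $\mathbf u'_r(x)\to\mu'$ uniformly on $|x|\le r-\sqrt r$. By continuity, $\mu'$ is a fixed point and $\mathcal B_{B_r}(\mathbf u_r')/\operatorname{vol}(B_r)\to\mathcal B_{s,h}(\mu')$.

Lemma 5.2 bounds the same ratio below by $\mathcal B_{s,h}(\mu)-o(1)$. Taking $\mu=\mu_\top$ proves the first claim. Taking $\mu$ to be a maximiser proves the second, since $\mathbf u'_r\preceq\mathbf u_r$. ∎

A small loss of density lets the droplet move. For $\eta>0$ define
$$
\psi_\eta(z)=t\,\mathbf 1\{|z|>4\eta\sqrt d\}\inf_{|a|<4\eta\sqrt d}\phi(z+a).
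$$
Then $\int\psi_\eta\to t$ as $\eta\to0$, and $t\phi(z)\ge\psi_\eta(z-a)$ for $|a|\le\eta$. The next comparison is in the spirit of Weinberger's treatment of monotone recursions [25].

**Lemma 5.5.** *Let $X\subset\mathbb R^d$, and suppose that $\kappa(x,y)\ge\psi(x-y-a)$ for all $x,y\in X$ and $|a|\le\eta$. Let $\mathbf v_j$ be profiles on $X$ with $\mathbf v_{j+1}\succeq\mathcal T_h(\kappa\mathbf v_j)$. Let $\mathbf u$ be a profile on $B_r$ with*
$$
\mathbf u\preceq\tilde{\mathbf u}:=\mathcal T_h\Big(\int_{B_r}\psi(\cdot-y)\mathbf u(y)\,dy\Big).
$$
*Suppose that $|z_{j+1}-z_j|\le\eta$ and $B(z_j,r)\subset X$ for all $j$, and that $\mathbf v_0\succeq\mathbf u(\cdot-z_0)$ on $B(z_0,r)$. Then $\mathbf v_j(z_j)\succeq\tilde{\mathbf u}(0)$ for $j\ge1$.*

*Proof.* Suppose that $\mathbf v_j\succeq\mathbf u(\cdot-z_j)$ on $B(z_j,r)$. Restrict the integral $\kappa\mathbf v_j$ to that ball, and take $a=z_{j+1}-z_j$. Lemma 5.1(a) gives $\mathbf v_{j+1}\succeq\tilde{\mathbf u}(\cdot-z_{j+1})\succeq\mathbf u(\cdot-z_{j+1})$ on $B(z_{j+1},r)$. Now use induction. ∎

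### 5.3 The conditional entropy

Put $\ell=\min(L,\log N)^{1/4}$. Let $A$ be a union of balls of radius $\ell$, centred on a grid with spacing between $\ell^2$ and $2\ell^2$. It covers a vanishing fraction of the torus.

Reveal the labels in $A$, and independently reveal each label with probability $h$. The *data* consist of these labels together with $V$ and $G$. Let $H_n(t,h)=H(\sigma\mid\text{data})/n$.

**Lemma 5.6.** *$H_n(t,h)\to\mathcal B^*(t,h)$.*

*Proof.* **Step 1: derivatives.** Differentiating in the probabilities of revelation gives
$$
-(1-h)\,\partial_hH_n=\frac1n\,\mathbb E\sum_vH(\sigma_v\mid\text{data}).\tag{5.4}
$$
Here $-\partial_hH_n$ is the corresponding sum with the random revelation of $v$ itself omitted. That sum decreases in $h$, so $H_n$ is convex in $h$.

Next give each pair its own parameter $t_{uv}$. Put $c=P_{\sigma_u\sigma_v}\phi(u-v)/N$, and let $\hat c$ be its conditional mean given all data except the status of $uv$. Observing that status lowers the entropy by $\mathbb E[H_2(t_{uv}\hat c)-H_2(t_{uv}c)]$, where $H_2$ is binary entropy. The derivative of this amount is $\mathbb E[f(c)-f(\hat c)]+O(\phi(u-v)/N^2)$. Summing with the Mecke formula gives
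$$
\partial_tH_n=-\frac1{2L^d}\iint\phi(x-y)\big(J_0-\mathbb Ef(\hat P_{xy})\big)\,dx\,dy+O(1/N).\tag{5.5}
$$
In this formula nodes are added at $x$ and $y$, and $\hat P_{xy}$ is the conditional mean of $P_{\sigma_x\sigma_y}$ given all data except the status of $xy$.

**Step 2: comparison with BP.** Run $k=\lceil\ell^3\rceil=o(\log N)$ rounds of BP. Revealed nodes always send $\mathbf 1_{\sigma_v}$, and the others start from $\pi$.

Explore the neighbourhoods of one or two added nodes, omitting the edge between them. Suppose that $i$ nodes have been found. The new neighbours of a node at $x$ with label $a$ form a Poisson process with intensity $t\phi(x-y)P_{ab}\,dy/K$, up to a relative error $O(i/N)$. An edge to a node already found has probability $O(i/N)$. The depth-$k$ neighbourhoods are therefore within $e^{O(k)}/N=o(1)$, in total variation, of independent Poisson trees.

On such a tree the output at $x$ is calibrated with law $\mathbf v_k(x)$. Here $\mathbf v_j=\mu_\top$ on $A$, and $\mathbf v_{j+1}=\mathcal T_h(t\phi*\mathbf v_j)$ elsewhere.

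Given $s<t$, choose $\eta$ and a multiple $\psi\le\psi_\eta$ of $\psi_\eta$ with mass $s$. Apply Lemma 5.5 to the periodic lift, with $\mathbf u=\mathbf u_r$, moving from the nearest grid point. For each fixed $r$, we eventually have $\mathbf v_k(x)\succeq\gamma_r$ for all $x$.

Suppose that $Z$ is bounded, that $b$ is a function of the data, and that $(Z,b)$ is within $o(1)$ of a pair with $\mathbb E[Z\mid b]=b$. For smooth convex $g$, the tangent inequality at $b$ gives
$$
\mathbb Eg(\mathbb E[Z\mid\text{data}])\ge\mathbb Eg(b)-o(1).
$$
This extends to continuous convex $g$ by approximation. Apply it with $Z=\mathbf 1_{\sigma_x}$ and with $Z=P_{\sigma_x\sigma_y}$, and let $r\to\infty$. We obtain:

$$
\text{every limit of the posterior law of a typical node dominates }\mu^\psi,\tag{5.6}
$$
$$
\liminf\partial_tH_n(t,h)\ge-\tfrac12\big(J_0-J(\mu^\psi,\mu^\psi)\big).\tag{5.7}
$$
For $h<1$, (5.4) and (5.6) also give $\limsup(-\partial_hH_n(t,h))\le U(s\mu^\psi)$.

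**Step 3: integration.** By Lemma 5.4, $\mu^\psi$ dominates a maximiser at $(s,h)$. By (5.2), whenever the derivatives on the right exist,
$$
\liminf\partial_tH_n(t,h)\ge\partial_t\mathcal B^*(s,h),\qquad \liminf\partial_hH_n(t,h)\ge\partial_h\mathcal B^*(s,h).
$$
All these derivatives are bounded, so Fatou's lemma applies.

Integrate the first inequality in $t$ with $t-s$ fixed, and let $t-s\to0$. Since $H_n(0,h)\to(1-h)\log K=\mathcal B^*(0,h)$, we get $\liminf H_n\ge\mathcal B^*$. Integrate the second from $h$ to $1$, where both functions vanish, and let $s\uparrow t$. This gives $\limsup H_n\le\mathcal B^*$. ∎

*Proof of Proposition 4.1.* Set $h=0$ and let $s<t_1<t_2$. A kernel $\psi$ of mass $s$ chosen for $t_1$ works for every $t\ge t_1$. Integrating (5.7) gives
$$
\frac{\mathcal B^*(t_2)-\mathcal B^*(t_1)}{t_2-t_1}\ge-\tfrac12\big(J_0-J(\mu^\psi,\mu^\psi)\big).\tag{5.8}
$$
The right side is at least $(\mathcal B^*)'(s)$ whenever this derivative exists. Hence $\mathcal B^*$ is convex. Let $\mathcal N$ be its countable set of corners.

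Fix $s\notin\mathcal N$. By (5.2), all maximisers at $s$ have the same value of $J(\mu,\mu)$. Lemmas 5.4 and 5.1(c) then show that each of them lies below $\mu^\psi$.

Take $t_1=s+\delta$ and $t_2=s+2\delta$, and let $\delta\to0$. A limit point $\bar\mu$ of the corresponding $\mu^\psi$ dominates every maximiser $\mu$. By (5.8) and (5.2), $J(\bar\mu,\bar\mu)\le J(\mu,\mu)$. So $\mu=\bar\mu$ by Lemma 5.1(c), which proves uniqueness.

The function $\mathcal B^*(t)-\log K+tJ_0/2$ is convex, nonnegative and zero at $0$. It therefore vanishes exactly on $[0,t_c]$. So $\mu_t=\delta_\pi$ below $t_c$, and $\mu_t\ne\delta_\pi$ above it. Finally, $\mathcal B^*\ge0$ by Lemma 5.6, which gives the bound on $t_c$. ∎

### 5.4 Proof of Theorem 4.2

(a) We allow the estimator any extra information $\Xi$ with $I(\sigma;\Xi\mid V,G)=o(n)$. Adding $\Xi$ to the data changes $H_n(t,h)$ by $o(1)$. It preserves (5.4), (5.6) and convexity in $h$.

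Let $\omega$ be a limit of the posterior law of a typical node at $h=0$. Letting $s\uparrow t$ in (5.6) and using Lemma 5.3 gives $\omega\succeq\mu_t$. On the other hand, let $\mu_{t,h}$ be a maximiser at $(t,h)$. By convexity in $h$, Lemma 5.6 and (5.3),
$$
\int H\,d\omega\ge\frac{\mathcal B^*(t,0)-\mathcal B^*(t,h)}h\ge U(t\mu_{t,h}).
$$
As $h\downarrow0$, the right side tends to $U(t\mu_t)=\int H\,d\mu_t$. Strassen's coupling and the strict concavity of $H$ now force $\omega=\mu_t$.

Given an estimator $\tau$, add to $\Xi$ the permutation that attains $\operatorname{acc}(\tau)$. This costs at most $\log K!$ in information. The permuted estimator is a function of the data, so its expected accuracy is at most $\int\max_am_a\,d\omega+o(1)=\alpha(t)+o(1)$.

(b) We use the empty-gap obstruction of [5]. A unit interval is empty with probability $e^{-N}\ge L^{\varepsilon-1}$. With high probability, every arc of length $L^{1-\varepsilon/2}$ contains an empty unit interval. These gaps cut $V$ into pieces of size $o(n)$ with no edges between them.

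Given $V$ and $G$, the labels of different pieces are independent, and each piece has a permutation-invariant law. For any estimator and any fixed permutation, the number of agreements thus has conditional mean $|V|/K$ and conditional variance $o(n^2)$. Apply Chebyshev's inequality to each permutation. ∎

## 6 Analysis of Algorithm 1

The algorithm resembles windowed decoding [16] and the block propagation of [5, 14]. Two facts keep its errors from accumulating. Messages become conditionally independent again whenever the front enters unused edges. Their marginal law can be estimated from the test edges without knowing any label.

Throughout, $h=0$, $t>t_c$, $t\notin\mathcal N$, and $0<\varepsilon<\alpha(t)-1/K$.

### 6.1 Preliminaries

Choose $\eta,\delta>0$ small. Let $\mathbf u_r$, $\gamma_r$ and $\mu=\mu^{\psi_\eta}$ be the objects of Lemma 5.4 for the kernel $\psi_\eta$ and the parameter $(1-\delta)\theta$. By Lemmas 5.3 and 5.4, we can arrange that
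$$
\int\max_am_a\,d\mu\ge\alpha(t)-\varepsilon.
$$
In particular, $\mu$ is symmetric and differs from $\delta_\pi$. We also require that $\eta\sqrt d\le1$ and $\beta:=t\inf_{|z|\le2\eta\sqrt d}\phi(z)>0$.

Define the *deficiency* of $\omega\in\mathcal C$ by
$$
\operatorname{def}(\omega)=\sup\Big\{\int g\,d\mu-\int g\,d\omega:\ g\text{ convex and 1-Lipschitz}\Big\}.
$$

**Lemma 6.1.** *There is $\varepsilon_0>0$ such that $\operatorname{def}(\omega)\le\varepsilon_0$ implies $\omega\succeq R_\delta\mu$.*

*Proof.* Let $D_0$ be the convex hull of the support of $\mu$. The set $Z=(1-\delta)D_0+\delta\pi$ is a compact subset of the relative interior of $D_0$. So there is $c>0$ such that $\int\langle x,m-z\rangle_+\,d\mu\ge c|x|$ for all $z\in Z$ and all $x$ with zero sum.

Let $g$ be convex. After subtracting an affine function, we may assume $g\ge0=g(\pi)$. Let $\tilde g$ be the supremum of $0$ and the supporting affine functions of $g$ at points of $Z$. Then $0\le\tilde g\le g$, with $\tilde g=g$ on $Z$.

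A supporting function at $z$ with gradient $x$ is at least $\langle x,m-z\rangle$. Hence $\tilde g$ has Lipschitz constant at most $c^{-1}\int\tilde g\,d\mu$. With $\varepsilon_0=c\delta$ we get
$$
\int g\,d\omega\ge\int\tilde g\,d\omega\ge(1-\delta)\int\tilde g\,d\mu\ge\int\tilde g\,dR_\delta\mu=\int g\,dR_\delta\mu.\qquad∎
$$

A *channel* is a stochastic matrix $W$ from $[K]$ to a finite alphabet. Let $[W]\in\mathcal C$ be the law of its posterior, and write $\operatorname{def}(W)=\operatorname{def}([W])$. The norm $\|\cdot\|$ is the largest $\ell^1$ norm of a row, and $\Pi W$ is $W$ with its rows permuted.

For convex 1-Lipschitz $g$ with $g(\pi)=0$, the integral $\int g\,d[W]$ is the supremum of $K^{-1}\sum_{a,y}W(a,y)\,l_y(\mathbf 1_a)$ over supporting affine functions $l_y$ of $g$, which can be taken bounded by $3$. So $\operatorname{def}$ is 3-Lipschitz in $W$.

Decrease $\varepsilon_0$ so that $3\varepsilon_0\le\int|m_1-m_2|\,d\mu$. Call $W$ *good* if $\operatorname{def}(W)\le\varepsilon_0$. Since $\int|m_a-m_b|\,d[W]=\|W(a,\cdot)-W(b,\cdot)\|_1/K$, any two rows of a good channel are at distance at least $\varepsilon_0$.

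We now fix the following constants, in this order:

- $\varepsilon_1=\min(\varepsilon_0,\varepsilon)/20$;
- a radius $r$ with $\operatorname{def}(\gamma_r)\le\varepsilon_1$;
- a finite $\varepsilon_1$-net $\mathcal Y$ of $\Delta$ containing the vertices, whose elements we call *symbols*;
- a multiple $w$ of $\eta$ with $w\ge4r+4$ and $w\ge2d(r+1)/\varepsilon$;
- $k=\lceil2w\sqrt d/\eta\rceil$ and $\delta_1=\varepsilon_1/(1+t^k)$.

Tile the torus, apart from a margin of relative volume $O(1/L)$, by *boxes* of side $w$. Order them as $Q_0,\dots,Q_M$ so that consecutive boxes share a face. Divide each box into *cells* of side $\eta$. Two cells are *close* if they coincide or touch. A cell is *inner* if it is at distance at least $r$ from the complement of its box.

Thin the edges between close cells so that they have probability $\beta P_{\sigma_u\sigma_v}/N$. These are the *test edges*. Thin the other edges to probability $\kappa(u,v)P_{\sigma_u\sigma_v}/N$, where $\kappa$ is the infimum of $t\phi$ over the relevant pair of cells. These are the *main edges*. Put $\kappa=0$ on close cells. Then $\kappa(x,y)\ge\psi_\eta(x-y-a)$ whenever $|a|\le\eta$.

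From now on, $W$ denotes a family $(W_c)$ of channels into $\mathcal Y$, indexed by the inner cells of a box. Norms and deficiencies are maximised over cells.

### 6.2 Propagation phase

The state of $Q_j$ consists of symbols $Y_u$ and $Y_{u\to v}$ for $u\in Q_j$, and an estimated channel $\hat W_j$. The *empirical channel* $W_j$ records, for each inner cell and each true label, the distribution of the symbols $Y_u$. The algorithm cannot observe $W_j$. A starting labelling $\xi$ of $Q_0$ gives $Y_u=Y_{u\to v}=\mathbf 1_{\xi_u}$.

Stage $j\ge1$ proceeds as follows, with a large constant $D$ chosen below.

1. Take the main edges inside $Q_{j-1}\cup Q_j$. Remove all edges at nodes whose degree in this graph exceeds $D$.
2. If $u$ lies in an inner cell of $Q_{j-1}$, initialise the message $u\to v$ as the posterior of $Y_{u\to v}$ under $\hat W_{j-1}$. Use $\pi$ for all other messages, and for symbols of probability zero.
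3. Run $k-1$ rounds of BP.
4. For $u\in Q_j$, apply $F$ to the incoming messages and round to $\mathcal Y$. This gives $Y_u$. Omitting the message from $v$, if there is one, gives $Y_{u\to v}$.

The ideal version of this stage uses the depth-$k$ Poisson tree on $Q_{j-1}\cup Q_j$ with kernel $\kappa$, without removing edges. Its leaves in inner cells of $Q_{j-1}$ carry independent symbols drawn from $W$, which are interpreted using $\hat W$. Let $\Phi_j(W,\hat W)$ be the channel from the root label to the output symbol.

The model is invariant under relabelling, and the tree has at most $t^k$ leaves on average. Therefore
$$
\Phi_j(\Pi W,\hat W)=\Pi\,\Phi_j(W,\hat W),\qquad\|\Phi_j(W,\hat W)-\Phi_j(W',\hat W)\|\le t^k\|W-W'\|.\tag{6.1}
$$
The *predicted channel* is $W_j^\circ=\Phi_j(\hat W_{j-1},\hat W_{j-1})$. We let $W_0^\circ$ be the identity channel $a\mapsto\mathbf 1_a$.

**Lemma 6.2.** *If $\hat W_{j-1}$ is good, then $\operatorname{def}(W_j^\circ)\le3\varepsilon_1$. Under $W_j^\circ$, the largest coordinate of the symbol gives the true label with probability at least $\alpha(t)-\varepsilon-3\varepsilon_1$ in every inner cell.*

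*Proof.* On the ideal tree with $W=\hat W=\hat W_{j-1}$, all messages are calibrated. The ball of radius $r$ at the centre of $Q_{j-1}$ is covered by inner cells. By Lemma 6.1, the initial laws on this ball dominate $R_\delta\mu$, and hence $R_\delta\mathbf u_r$.

Apply Lemma 5.5 with $\mathbf u=R_\delta\mathbf u_r$. By (5.1), $\tilde{\mathbf u}=\mathbf u_r\succeq\mathbf u$. Move along a straight line to any point of an inner cell of $Q_j$. The balls stay in the convex set $Q_{j-1}\cup Q_j$, and $k$ steps suffice.

The law of the output $m$ thus dominates $\gamma_r$ and has deficiency at most $\varepsilon_1$. Its rounding $Y$ satisfies $|Y-m|\le\varepsilon_1$ and $|\mathbb E[m\mid Y]-m|\le2\varepsilon_1$. Both claims follow, since $\max_am_a$ is convex and 1-Lipschitz. ∎

### 6.3 Calibration phase

For a node in an inner cell $c$, count its test neighbours with each symbol $y$ in each inner cell $c'$ close to $c$. Let $\mathsf S_j^{\rm obs}$ be the family, indexed by $c$, of empirical laws of these arrays in $Q_j$.

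The ideal counterpart $\mathsf S(W)$ is defined as follows. Choose a label $a$ uniformly, and take independent Poisson entries with means $\beta\eta^d(PW_{c'})(a,y)/K$. We compare such families by the largest total variation distance over cells. The map $\mathsf S$ is continuous, and $\mathsf S(\Pi W)=\mathsf S(W)$.

**Lemma 6.3.** *There is $\zeta>0$ such that the following holds for every $W$ and every good $\hat W$. If $\|\mathsf S(W)-\mathsf S(\hat W)\|\le3\zeta$, then $\|\hat W-\Pi W\|\le\delta_1$ for a single permutation $\Pi$.*

*Proof.* By compactness, it suffices to show that $\mathsf S(W)=\mathsf S(\hat W)$ implies $\hat W=\Pi W$.

The generating function of the array in cell $c$ is an average of $K$ exponentials. Distinct exponentials are linearly independent, so it determines the $K$ arrays of means up to order. The matrix $P$ is invertible and commutes with permutations. Hence there is a permutation $\Pi_c$ with $\hat W_{c'}=\Pi_cW_{c'}$ for every inner $c'$ close to $c$.

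The rows of $\hat W_c$ are distinct, so $\Pi_c=\Pi_{c'}$ for close cells. The inner cells are connected, and the claim follows. ∎

Fix a finite set $\mathcal W$ of channel families, containing the identity. Take it dense enough that every $W$ has some $W'\in\mathcal W$ with $\|W-W'\|\le\varepsilon_1$ and $\|\mathsf S(W)-\mathsf S(W')\|\le\zeta$.

The calibration of $Q_j$, for $j\ge0$, selects the first $\hat W_j\in\mathcal W$ satisfying
$$
\|\hat W_j-W_j^\circ\|\le2\varepsilon_1,\qquad\|\mathsf S(\hat W_j)-\mathsf S_j^{\rm obs}\|\le2\zeta.\tag{6.2}
$$
If there is none, the run is *rejected*. For the analysis only, a rejected run continues with $\hat W_j$ equal to the identity.

By Lemma 6.2 and induction, every $\hat W_j$ has deficiency at most $9\varepsilon_1$ and is good. The values of $\Phi_j$ and $\mathsf S$ on $\mathcal W$ do not depend on $N$ or $L$. Each stage therefore takes time $O(N)$ plus the time to read its edges.

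### 6.4 Errors do not accumulate

Condition on $V$ and $\sigma$. Assume that every cell contains $(1\pm\chi)N\eta^d/K$ nodes of each label. For fixed $\chi>0$, this holds with high probability when $N\ge C\log L$ and $C$ is large.

Let $\mathcal F_j$ be generated by the main and test edges inside $Q_0\cup\dots\cup Q_j$, with $\mathcal F_{-1}$ trivial. For a given $\xi$, call $Q_j$ *regular* if the following hold.

- **(R1)** $\|\mathsf S_j^{\rm obs}-\mathsf S(W_j)\|\le\zeta$.
- **(R2)** If $j<M$, then for every $\hat W\in\mathcal W$, stage $j+1$ run with $\hat W$ has empirical channel within $\delta_1$ of $\Phi_{j+1}(W_j,\hat W)$.

**Lemma 6.4.** *For $D$ large and $\chi$ small, there is $c>0$ such that, for all large $N$, all fixed $\xi$ and all $j\ge0$,*
$$
\mathbb P(Q_j\text{ is not regular}\mid\mathcal F_{j-1})\le e^{-cN}.
$$

No assumption is made on the state of $Q_{j-1}$. Both the long propagation and the exhaustive search rely on this.

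*Proof.* Below, *small* means a quantity that can be made as small as we wish by taking $D$ large, then $\chi$ small, and then $N$ large. All bounds are uniform in the conditioning.

(R1) The test edges inside $Q_j$ are independent of its symbols. Given the symbols, the array of a node with a given label has the stated Poisson law up to a small error. The arrays of two nodes share at most one possible edge. These laws are uniformly tight, so $\|\mathsf S_j^{\rm obs}-\mathsf S(W_j)\|$ has small expectation. Changing one test edge changes this distance by $O(1/N)$, so Lemma A.1 applies.

(R2) Fix $\hat W$, and suppose first that $j\ge1$. Call the main edges inside $Q_{j-1}$ *old*. All other edges used in stages $j$ and $j+1$ are *fresh*, meaning independent of $\mathcal F_{j-1}$. In particular, every such edge at a node of $Q_j$ is fresh.

Put $\bar W=\mathbb E[W_j\mid\mathcal F_{j-1}]$. Nodes of $Q_j$ with the same cell and label are exchangeable, so $\bar W$ gives the conditional law of the symbol of any one of them. We claim that the conditional mean of $W_{j+1}$ is within a small distance of $\Phi_{j+1}(\bar W,\hat W)$.

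Take a node in an inner cell of $Q_{j+1}$. Explore to depth $k$ along the main edges inside $Q_j\cup Q_{j+1}$. All these edges are fresh. Except with small probability, no node found has degree above $D$, and the neighbourhood can be coupled to the ideal Poisson tree.

Consider a leaf $u\in Q_j$ with parent $v$. Its symbol $Y_{u\to v}$ is determined by a second exploration. This one runs in the graph of stage $j$, starts at $u$, avoids $v$, and has depth $k+1$, the last level serving to check degrees. Nodes with more than $D$ old edges transmit nothing, so the exploration does not pass through them. Its size is therefore tight, uniformly in the old graph.

Perform these second explorations one at a time. A fresh edge leads to a nearly uniform node of its cell and label. At most $D^{k+2}$ nodes can be reached from that node along old edges within the remaining depth. So each fresh edge brings the exploration back to a previously visited node with probability $O(1/N)$ times the number of visited nodes.

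Up to an error $o(1)$, the explorations are thus disjoint from one another and from the first tree. They can be coupled to independent explorations from typical nodes of the same cells and labels. The extra edge $uv$ then matters only through the degree of $u$, and only if $u$ has exactly $D$ other neighbours. This has small probability. The leaf symbols can therefore be coupled, with small error, to independent draws from $\bar W$. This proves the claim.

Changing one fresh edge changes at most $2D+1$ edges in each truncated graph. It therefore changes the symbols of a bounded number of nodes in each of the two stages. Lemma A.1 shows that $W_j$ and $W_{j+1}$ are both close to their conditional means, except with exponentially small probability. Now (6.1) and a union bound over $\mathcal W$ give (R2).

If $j=0$, the symbols are fixed in advance. The leaves are nearly uniform nodes of their cells and labels, so the same argument applies with $\bar W=W_0$ and no second exploration. ∎

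Say that $Q_j$ is *locked to* $\Pi$ if the calibration succeeds there and $\|\hat W_j-\Pi W_j\|\le\delta_1$.

**Lemma 6.5.** *Suppose that $Q_j$ is regular.*

*(a) If the calibration of $Q_j$ succeeds, then $Q_j$ is locked to some $\Pi$.*

*(b) If $\|W_j^\circ-\Pi W_j\|\le\varepsilon_1$, then $Q_j$ is locked to $\Pi$.*

*(c) If $Q_j$ is locked to $\Pi$ and $j<M$, then $\|W_{j+1}^\circ-\Pi W_{j+1}\|\le\varepsilon_1$.*

*Proof.* Part (a) follows from (R1), (6.2) and Lemma 6.3.

For (b), the element of $\mathcal W$ that approximates $\Pi W_j$ satisfies (6.2). The calibration therefore succeeds, and by (a) the box is locked to some $\Pi'$. Then $\|\Pi'W_j-\Pi W_j\|\le\delta_1+3\varepsilon_1\le4\varepsilon_1$. The rows of $W_j$ are at distance at least $\varepsilon_0-2\varepsilon_1>4\varepsilon_1$ from each other, so $\Pi'=\Pi$.

For (c), (R2) and (6.1) bound the distance by $\delta_1+t^k\delta_1=\varepsilon_1$. ∎

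Suppose that $Q_j$ is locked to $\Pi$ and that $Q_j,\dots,Q_M$ are all regular. By Lemma 6.5, every later box is locked to the same $\Pi$. By Lemma 6.2, the output in each of their inner cells has accuracy at least $\alpha(t)-\varepsilon-4\varepsilon_1-O(\chi)$, under this one permutation. The other cells occupy at most a fraction $\varepsilon$ of each box. Hence, for bounded $j$, small $\chi$ and large $L$,
$$
\operatorname{acc}(\tau)\ge\alpha(t)-4\varepsilon.\tag{6.3}
$$

### 6.5 Initialization phase and proof of Theorem 4.3

Take $C$ so large that $(M+1)e^{-cN}\le e^{-cN/2}$. There are at most $e^{C_0N}$ labellings of $Q_0$, where $C_0=2w^d\log K$. Let $\mathcal X_j$ be the set of labellings not rejected in $Q_0,\dots,Q_j$. This set is $\mathcal F_j$-measurable.

The algorithm finds the first $j$ such that
$$
|\mathcal X_{j+1}|\ge e^{-cN/8}|\mathcal X_j|.
$$
It chooses $\xi$ uniformly from $\mathcal X_{j+1}$ and continues with this run alone.

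For the true labelling of $Q_0$, we have $W_0=W_0^\circ$. By Lemmas 6.4 and 6.5, it is never rejected, except with probability $e^{-cN/2}$. On that event every $\mathcal X_j$ is nonempty, so the rule stops at some $j\le j_0:=\lceil8C_0/c\rceil$.

Fix $j\le j_0$. Call $\xi\in\mathcal X_j$ *bad* if some box after $Q_j$ is not regular for $\xi$. By Lemma 6.4, each $\xi\in\mathcal X_j$ is bad with conditional probability at most $e^{-cN/2}$ given $\mathcal F_j$. By Markov's inequality, at most $e^{-cN/4}|\mathcal X_j|$ labellings are bad, except with probability $e^{-cN/4}$. A union bound makes this hold for all $j\le j_0$ at once.

At the stopping index, the chosen labelling is therefore bad with probability at most $e^{-cN/8}$. If it is not bad, then $Q_{j+1}$ is regular and its calibration succeeded. By Lemma 6.5(a), $Q_{j+1}$ is locked, and (6.3) follows.

The search costs $e^{O(N)}$, and the single remaining run costs $O(n)$. Replacing $\varepsilon$ by $\varepsilon/4$ completes the proof. ∎

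### 6.6 Proof of Theorem 4.4

Place $Q_0$ on the dense cube. Declare each of its nodes *extra* independently with probability $\rho/(1+\rho)$. The remaining *ordinary* nodes follow the model of Section 2. We construct $\xi$ using only edges at extra nodes. Thin these edges between close cells to probability $\beta P_{\sigma_u\sigma_v}/N$.

We use the following result of Abbe and Sandon [3, Corollary 2]. Consider an SBM on $n'$ nodes with edge probabilities $\lambda P_{ab}/n'$, where the rows of $P$ are distinct. For large constant $\lambda$, a polynomial-time algorithm has accuracy $1-e^{-\Omega(\lambda)}$, up to a permutation, with high probability.

After a further thinning, the extra nodes in one cell form such an SBM with $\lambda=\beta\rho\eta^d/2$. For any $\delta_2>0$ and large $\rho$, we can therefore label them with an error fraction at most $\delta_2$ in each community.

Extend this labelling along a spanning tree of the cells of $Q_0$. Each extra node in a new cell takes the most frequent estimated label among its neighbours in the parent cell. If $\theta<0$, it takes the least frequent one. The edges used have not been examined before.

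For small $\delta_2$, the expected count of the correct label is separated from all the others, in the required direction, by at least $|\theta|\beta\rho\eta^d/2$. All expected counts are $O(\rho)$. Each vote thus fails with probability $e^{-\Omega(\rho)}$, independently across nodes. For large $\rho$, the error fraction stays below $\delta_2$ in all of the boundedly many cells. Finally, label each ordinary node of $Q_0$ by the same vote among the extra nodes of its cell.

With $\delta_2\le\varepsilon_1/2$, this gives $\|W_0^\circ-\Pi W_0\|\le\varepsilon_1$ for some $\Pi$, with high probability. Given $V$ and $\sigma$, the labelling $\xi$ is independent of the edges among ordinary nodes. By Lemma 6.4, all boxes are regular with high probability. Lemma 6.5(b) locks $Q_0$, and (6.3) follows. The running time is $O(n)+N^{O(1)}$.

For the upper bound, let $\Xi$ consist of the extra nodes and their edges. It depends on the ordinary labels only through those within distance one of $Q_0$. Hence $I(\sigma;\Xi\mid V,G)=O(N)=o(n)$, and Section 5.4 applies. The extra nodes themselves contribute $o(1)$ to the accuracy. ∎

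## 7 Conclusions

In the sparse GKBM with at least logarithmic range, the condensation threshold is the weak recovery threshold for every number of communities. Reaching it costs one local exhaustive search, or one dense region, followed by linear-time propagation.

Several questions remain open here. In dimension one, we have located the critical range only up to a constant factor. In higher dimensions we expect that $N\to\infty$ suffices, but we have not proved this. We have not determined the optimal accuracy at the countably many exceptional degrees. Our algorithm also uses the locations and the parameters. Finally, when $N\gg\log n$ and the density is uniform, we do not know whether the $e^{O(N)}$ initialization can be avoided below the Kesten–Stigum bound.

## Appendix A. A concentration bound

**Lemma A.1.** *Let $Z$ be a function of independent Bernoulli variables whose means sum to at most $bN$. Suppose that changing one variable changes $Z$ by at most $b/N$. Then, for every $x>0$,*
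$$
\mathbb P(|Z-\mathbb EZ|\ge x)\le2\exp\Big(-\frac{x^2N}{2b^3+2bx}\Big).
$$

*Proof.* Reveal the variables one at a time. The increments of the Doob martingale are bounded by $b/N$. The increment for a variable of mean $p_i$ has conditional variance at most $p_ib^2/N^2$, so the conditional variances sum to at most $b^3/N$.

Freedman's inequality [12] states that a martingale with increments bounded by $a$ and total conditional variance at most $v$ deviates by $x$ with probability at most $2\exp(-x^2/(2v+2ax))$. This gives the claim. ∎
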